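\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,parskip,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CS{\mathcal{S}}
\newcommand\CR{\mathcal{R}}
\newcommand\CC{\mathcal{C}}
\newcommand\CK{\mathcal{K}}
\newcommand\BC{\mathbf{C}}
\newcommand\bv{\mathbf{v}}
\newcommand\eps{\varepsilon}
\newcommand{\res}{\mathbin{\vrule height 1.3ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.0ex}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Lip}{Lip}
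\DeclareMathOperator{\tr}{tr}

\title[No immersed branch points mod $p$]{A short proof that area minimising hypersurfaces mod $p$ have no immersed branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minter and Stanbury proved that an area minimising hypersurface mod $p$ has no branch points if all of its classical singularities are immersed. We give a short proof of this theorem and of the $\eps$-regularity theorem for stable hypersurfaces behind it.

Like theirs, our proof starts from the multi-valued graph provided by Minter and Wickramasekera. From there on, a single integration-by-parts estimate for the difference of two sheets takes the place of all blow-up analysis, frequency functions and bounds on the size of the touching set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction \& Main Results}

An area minimising hypersurface with integer coefficients is smooth near every point at which it has a planar tangent cone. With coefficients in $\Z_p$ this fails, and two new kinds of singularity appear. Near a \emph{classical singularity} the support consists of three or more $C^{1,\alpha}$ hypersurfaces-with-boundary, which meet transversely along their common boundary and nowhere else. Such a point is \emph{immersed} if its tangent cone, as a varifold, is a sum of hyperplanes. At a \emph{flat singular point} some tangent cone is a hyperplane with multiplicity. A flat singular point is a \emph{branch point} if in no neighbourhood of it is the hypersurface a finite sum of minimal graphs over that hyperplane.

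The purpose of this paper is to give a simpler proof of the following theorem.

\begin{theorem}[{Minter--Stanbury \cite[Theorem 1.1]{MS26}}]\label{thm:main}
Let $T$ be an $n$-dimensional area minimising current mod $p$ in $B_2^{n+1}(0)$, without boundary mod $p$. If every classical singularity of $T$ is immersed, then $T$ has no branch points.
\end{theorem}

As in \cite{MS26}, it follows from an $\eps$-regularity theorem for a class of stable varifolds, Theorem \ref{thm:eps} below. For completeness we also derive the partial regularity and compactness statements \cite[Theorems 1.2 and 1.3]{MS26}.

\begin{theorem}\label{thm:reg}
If $T$ is as in Theorem \ref{thm:main}, then it is represented by a two-sided smooth immersion outside a relatively closed set $S$ with $\dim_{\mathcal H}S\le n-3$. Any sequence of such currents with bounded mass has a subsequence converging, mod $p$ and as varifolds, to such a current $T$, and the convergence is locally smooth as immersions outside $S$.
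\end{theorem}

\textbf{Overview of the Proof.} Near a flat singular point, \cite[Theorem A]{MW24} writes the hypersurface as a $Q$-valued graph, $Q=p/2$. That theorem also applies to branched hypersurfaces, such as those of \cite{SW07}, so it says nothing about the absence of branching. Following \cite{MS26}, we use the orientation to sort the $Q$ values into functions $u_1,\dots,u_Q$. These solve the minimal surface equation
\begin{equation}\label{eq:mse}
\dv F(Du)=0,\qquad F(\xi)=\frac{\xi}{\sqrt{1+|\xi|^2}},
\end{equation}
outside a closed set $\CK$ on which they all touch. The difficulty is to extend the equation across $\CK$, which a priori could be large.

Stationarity gives $\sum_i\dv F(Du_i)=0$ across $\CK$. So it is enough to show that each difference $F(Du_i)-F(Du_j)$ is divergence free. This field vanishes on $\CK$, so a cut-off argument works as soon as $v=u_i-u_j$ has integrable second derivatives off $\CK$. To prove that it does, we estimate
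\[
I(\delta)=\int_{\{|Dv|>\delta\}}|D^2v|^2\varphi^2 ,
\]
which involves only points away from $\CK$. Integration by parts gives $I(\delta)\le\theta I(\delta/4)+C$, where $\theta$ is small when the slopes are small. On the other hand $I(\delta)$ grows at most polynomially in $1/\delta$. Hence $I$ is bounded.

\textbf{Structure of the Paper.} The rest of this section describes earlier work and states the $\eps$-regularity theorem, which is proved in Section \ref{sec:proof}. Section \ref{sec:modp} deduces Theorems \ref{thm:main} and \ref{thm:reg}. Appendix \ref{app} applies the same estimate in higher codimension.

\subsection{Background}

There are no flat singular points when $p=2$ \cite{All72} or when $p$ is odd \cite{Whi86}, and the case $p=4$ of Theorem \ref{thm:main} is due to White \cite{Whi79}. For general $p$, three ways of removing $\CK$ are known to us.
\begin{enumerate}[label=(\alph*)]
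\item One can quote the bound $\dim_{\mathcal H}\CK\le n-2$ from \cite{DHMSS22} or \cite{KMW26}. Both proofs construct a centre manifold.
\item Minter and Stanbury \cite{MS26} avoid the centre manifold. They classify blow-ups using Kr\'al's theorem \cite{Kra83}, and then use the planar frequency function of \cite{KMW26} to show that the $u_i$ are $C^{1,1}$. The dimension bound then comes from a second frequency function, that of Garofalo and Lin \cite{GL86}.
\item Luchese \cite{Luc26b} proved that the sheets of any stationary sum of $C^{1,\alpha}$ graphs are minimal. He dispenses with \cite{GL86}. He still obtains a pointwise Hessian bound from the planar frequency function and the associated stratification, using also the multi-valued Schauder theory of \cite{Luc26a}.
\end{enumerate}
Our proof uses none of these tools, but it does borrow several ideas. The selection of the $u_i$ is that of \cite[Lemma 2.1]{MS26}. The final step, in which vertical variations are combined with a field vanishing on $\CK$, appears in \cite{Luc26b}. Truncating where the gradient is small is a device of Simon and Wickramasekera \cite[Lemma 2.1]{SW16}, who use it for two-valued harmonic functions and who also prove $W^{2,2}$ estimates for stationary two-valued graphs. Its relevance to the harmonic blow-ups in the present problem is noted in \cite[Remark 2.3]{MS26}. What we add is Proposition \ref{prop:key}: an iteration in the truncation level lets the device be applied directly to two solutions of the nonlinear equation, with no prior improvement of their regularity.

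\subsection{The Main Result for $\CS_Q^\pm$}

We write $\R^{n+1}=\R\times\R^n$, with vertical coordinate $x^1$, and $\bv(f)$ for the multiplicity one varifold of the graph of $f$. Let $\CS_Q$ be the class of stationary integral $n$-varifolds $V$ in $B_2^{n+1}(0)$, of finite mass and with $0\in\spt\|V\|$, that have two further properties. First, $\reg V$ is stable in each open subset of $\{\Theta_V<Q+1/2\}$ in which the singular set has dimension at most $n-7$. Second, $V$ has no classical singularity of density less than $Q$.

\begin{defn}[\cite{MS26}]\label{def:alt}
A varifold $V\in\CS_Q$ is \emph{alternating} if $\reg V\cap\{\Theta_V<Q\}$ carries a continuous orientation such that, at each classical singularity of density $Q$, all the hypersurfaces-with-boundary induce the same orientation on their common boundary. The class $\CS_Q^\pm$ consists of the alternating $V\in\CS_Q$ whose classical singularities of density $Q$ are all immersed.
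\end{defn}

Put $\hat E_V^2=\int_{\R\times B_1^n(0)}|x^1|^2\,d\|V\|$.

\begin{theorem}[{\cite[Theorem 1.10]{MS26}}]\label{thm:eps}
For each integer $Q\ge2$ there is $\eps=\eps(n,Q)>0$ with the following property. If $V\in\CS_Q^\pm$ satisfies
\begin{equation}\label{eq:hyp}
\frac{\|V\|(B_2^{n+1}(0))}{2^n\omega_n}<Q+\frac12,\qquad
\dist_{\mathcal H}\big(\spt\|V\|\cap(\R\times B_1^n(0)),\,\{0\}\times B_1^n(0)\big)<\eps,
\end{equation}
then $V\res(\R\times B^n_{1/2}(0))=\sum_{i=1}^q\bv(u_i)$ for some $q\le Q$. Here the $u_i$ are smooth solutions of \eqref{eq:mse}, and $\|u_i\|_{C^\ell(B^n_{1/2}(0))}\le C(n,Q,\ell)\hat E_V$ for every $\ell\ge 0$.
\end{theorem}

\section{Proof of Theorem \ref{thm:eps} ($\eps$-Regularity)}\label{sec:proof}

We use standard interior estimates for elliptic equations, including the fact that Lipschitz weak solutions of \eqref{eq:mse} are smooth \cite{GT}. The only other input is the following structure theorem, in which $B=B^n_{3/4}(0)$.

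\begin{theorem}[{Minter--Wickramasekera \cite[Theorems A and B]{MW24}}]\label{thm:MW}
There are $\eps_0,\alpha\in(0,1)$ and $C<\infty$, depending only on $n$ and $Q$, as follows. If $V\in\CS_Q$ satisfies \eqref{eq:hyp} with $\eps\le\eps_0$, then for some $q\le Q$ there are Lipschitz functions $f_1\le\dots\le f_q$ on $B$ with
\[
V\res(\R\times B)=\sum_{i=1}^q\bv(f_i),\qquad \sup|f_i|+\Lip f_i\le C\hat E_V .
\]
If $q<Q$, the $f_i$ are smooth solutions of \eqref{eq:mse}. If $q=Q$, then $B$ is a disjoint union $\CR\cup\CC\cup\CK$, with $\CR$ open, $\CK$ relatively closed, and $f_1=f_Q$ on $\CC\cup\CK$. Moreover:
\begin{enumerate}
\item[\textnormal{(R)}] Over $\CR$ the varifold is regular, and the $f_i$ are smooth solutions of \eqref{eq:mse}.
\item[\textnormal{(C)}] Over each $y\in\CC$ lies a classical singularity of density $Q$. Near $y$, the set $\CC$ is a $C^1$ hypersurface $\Gamma$ with two sides $\Omega_\pm\subset\CR$, and each $f_i|_{\Omega_\pm}$ is $C^1$ up to $\Gamma$.
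\item[\textnormal{(K)}] Over each $y\in\CK$ lies a flat singular point, and there is an affine function $L_y$ such that $\sum_i\int_{B_\rho(y)}|f_i-L_y|^2\le C\rho^{n+2+2\alpha}$ whenever $B_\rho(y)\subset B$.
\end{enumerate}
\end{theorem}

We have normalised the statement slightly differently from \cite{MW24}. By compactness and the constancy theorem, \eqref{eq:hyp} makes $V$ close in $\R\times B_1^n(0)$ to the horizontal plane with some multiplicity $q\le Q$. In particular $\Theta_V<Q+1/2$ over $B^n_{7/8}(0)$. The theorems of \cite{MW24} therefore apply in balls of a fixed small radius centred on the support over $B$, and the ordered functions they produce agree on overlaps.

If $q<Q$, Theorem \ref{thm:eps} follows at once from interior estimates. From now on $V\in\CS_Q^\pm$ is as in Theorem \ref{thm:MW}, with $q=Q$.

\subsection{Selecting the Sheets}

Let $Z=\{f_1=f_Q\}$. Over $B\setminus Z$, the graph of $f_Q$ lies in $\reg V\cap\{\Theta_V<Q\}$ and so is oriented. Define the locally constant function $s:B\setminus Z\to\{\pm1\}$ to be $+1$ where the orienting normal of this graph points up and $-1$ where it points down. Set
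\begin{equation}\label{eq:sel}
u_i=\begin{cases} f_i&\text{on }Z\cup\{s=+1\},\\ f_{Q+1-i}&\text{on }\{s=-1\}.\end{cases}
\end{equation}

\begin{lemma}\label{lem:sel}
We have $V\res(\R\times B)=\sum_i\bv(u_i)$ and $\sup|u_i|+\Lip u_i\le C\hat E_V$. Each $u_i$ is a smooth solution of \eqref{eq:mse} on $B\setminus\CK$.
\end{lemma}

\begin{proof}
At each point the $u_i$ are a permutation of the $f_i$. On a segment missing $Z$ the permutation is fixed, and on $Z$ all the functions agree. This gives the first two claims. Near a point of $\CR\setminus Z$, each $u_i$ is one of the $f_j$. Near a point of $\CR\cap Z$ all the $f_j$ coincide, because $V$ is regular there. So the $u_i$ solve \eqref{eq:mse} on $\CR$.

Now work near a point of $\CC$. Along $\Gamma$, let $a_i^\pm$ be the derivative of $f_i|_{\Omega_\pm}$ in the direction of the unit normal pointing into $\Omega_+$. The $f_i$ are ordered and agree on $\Gamma$, so their tangential derivatives agree and
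\[
a_1^+\le\dots\le a_Q^+,\qquad a_1^-\ge\dots\ge a_Q^-.
\]
Each tangent cone along $\Gamma$ is a sum of hyperplanes, so the two lists agree up to order: $a_i^+=a_{Q+1-i}^-$. The cone is not a single hyperplane, so $a_1^+<a_Q^+$. After shrinking the neighbourhood we thus have $f_1<f_Q$ on $\Omega_\pm$.

If $s$ had the same value on $\Omega_+$ and $\Omega_-$, the two halves of the graph of $f_Q$ would induce opposite orientations on their common boundary, contrary to Definition \ref{def:alt}. So $s$ changes sign across $\Gamma$, and by \eqref{eq:sel} each $u_i$ is $C^1$ across $\Gamma$. The field $F(Du_i)$ is then continuous, and divergence free on both sides of $\Gamma$. The two boundary terms in the divergence theorem cancel, so $u_i$ solves \eqref{eq:mse} weakly across $\Gamma$ and is smooth.
\end{proof}

\subsection{Removing the Touching Set}

The next proposition is the heart of the proof. It makes no assumption on the size of $K$.

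\begin{prop}\label{prop:key}
For each $\alpha\in(0,1)$ there is $\eta=\eta(n,\alpha)\in(0,1)$ as follows. Let $\Omega\subset\R^n$ be open and let $K\subset\Omega$ be non-empty and relatively closed. Let $u,w$ be smooth solutions of \eqref{eq:mse} on $U=\Omega\setminus K$ such that, for some $\Lambda\in(0,\infty)$,
\begin{equation}\label{eq:key-hyp}
|Du|,\,|Dw|\le\eta\qquad\text{and}\qquad |Du-Dw|\le\Lambda\dist(\cdot,K)^\alpha\qquad\text{on }U.
\end{equation}
Then
\[
\int_U\big(F(Du)-F(Dw)\big)\cdot D\varphi=0\qquad\text{for every }\varphi\in C_c^1(\Omega).
\]
\end{prop}

\begin{proof}
Write $v=u-w$ and $X=F(Du)-F(Dw)$. A subscript $l$ denotes $\partial/\partial x_l$, and $C$ denotes constants depending only on $n$. Since $F$ is smooth and $DF(0)$ is the identity,
\begin{equation}\label{eq:F}
|X|\le C|Dv|,\qquad |DF(Du)-DF(Dw)|\le C|Dv|,\qquad |DF(Du)-\mathrm{Id}|+|DF(Dw)-\mathrm{Id}|\le C\eta .
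\end{equation}
Differentiating \eqref{eq:mse} gives $\dv(DF(Dw)Dw_l)=0$ in $U$, and likewise for $u$. Testing with $w_l\psi^2$ and $u_l\psi^2$ gives, for small $\eta$, the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\int\big(|D^2u|^2+|D^2w|^2\big)\psi^2\le C\eta^2\int|D\psi|^2
\end{equation}
for every Lipschitz $\psi$ with compact support in $U$.

Fix $\varphi\in C^1_c(\Omega)$, and for $\delta\in(0,1]$ put
\[
I(\delta)=\int_{\{|Dv|>\delta\}}|D^2v|^2\varphi^2,\qquad J=\int|D\varphi|^2.
\]
All sets defined by conditions on $Dv$ are subsets of $U$. By \eqref{eq:key-hyp}, the set $\{|Dv|\ge\delta\}$ stays at distance at least $r=(\delta/\Lambda)^{1/\alpha}$ from $K$. Hence every test function used below has compact support in $U$.

\textbf{Step 1: $I$ grows at most polynomially.} Apply \eqref{eq:cacc} with $\psi=\varphi\min\{1,(2r^{-1}\dist(\cdot,K)-1)_+\}$, which equals $\varphi$ on $\{|Dv|>\delta\}$. This gives
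\begin{equation}\label{eq:crude}
I(\delta)\le M\delta^{-2/\alpha},
\end{equation}
where $M<\infty$ does not depend on $\delta$.

\textbf{Step 2: a recursive inequality.} We claim that, with $C_0=C_0(n)$,
\begin{equation}\label{eq:rec}
I(\delta)\le C_0\eta\,\big(I(\delta/4)+J\big).
\end{equation}
Let $\chi=\min\{1,(2|Dv|/\delta-1)_+\}$. This function equals $1$ on $\{|Dv|\ge\delta\}$ and vanishes outside $A=\{|Dv|>\delta/2\}$. It is a non-decreasing function of $|Dv|$, so almost everywhere
\begin{equation}\label{eq:chi}
|Dv||D\chi|\le2|D^2v|,\qquad
\sum_lDv_l\cdot D(\chi v_l)=\chi|D^2v|^2+|Dv|\,D|Dv|\cdot D\chi\ge\chi|D^2v|^2 .
\end{equation}
The field $X_l$ is divergence free in $U$, and by \eqref{eq:F},
\[
X_l=DF(Du)Du_l-DF(Dw)Dw_l=Dv_l+R^{(l)},\qquad |R^{(l)}|\le C\big(\eta|D^2v|+|Dv||D^2w|\big).
\]
Test $\dv X_l=0$ with $\chi v_l\varphi^2$ and sum over $l$. Using \eqref{eq:chi}, the bound $|Dv|\le2\eta$, and then Young's inequality, we obtain
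\begin{align*}
I(\delta)&\le C\int_A\big(\eta|D^2v|+|Dv||D^2w|\big)|D^2v|\,\varphi^2
+C\eta\int_A\big(|D^2v|+|Dv||D^2w|\big)|\varphi||D\varphi|\\
&\le C\eta\,\big(I(\delta/2)+J\big)+\frac C\eta\int_A|Dv|^2|D^2w|^2\varphi^2 .
\end{align*}
On $A$ we have $|Dv|\le2(|Dv|-\delta/4)$. So \eqref{eq:cacc} with $\psi=(|Dv|-\delta/4)_+\,\varphi$ gives
\[
\int_A|Dv|^2|D^2w|^2\varphi^2\le C\eta^2\big(I(\delta/4)+J\big).
\]
Since $I(\delta/2)\le I(\delta/4)$, this proves \eqref{eq:rec}.

\textbf{Step 3: conclusion.} Fix $\eta$ so small that $\theta:=C_0\eta\le\frac12\,4^{-2/\alpha}$. Applying \eqref{eq:rec} $m$ times, and then \eqref{eq:crude}, gives
\[
I(\delta)\le\theta^mI(4^{-m}\delta)+J\le2^{-m}M\delta^{-2/\alpha}+J .
\]
Letting $m\to\infty$ and then $\delta\to0$, we find that $|D^2v|\varphi$ is square integrable on $\{Dv\ne0\}$. As $\varphi$ has compact support, it is also integrable there. Finally, test $\dv X=0$ with $\chi\varphi$. By \eqref{eq:F} and \eqref{eq:chi},
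\[
\Big|\int_U\chi X\cdot D\varphi\Big|=\Big|\int_U\varphi X\cdot D\chi\Big|\le C\int_{\{0<|Dv|<\delta\}}|D^2v||\varphi|\longrightarrow0\qquad\text{as }\delta\to0 .
\]
Since $|X-\chi X|\le C\delta$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eps}}

Let $\alpha$ be as in Theorem \ref{thm:MW} and let $\eta=\eta(n,\alpha)$. By \eqref{eq:hyp} we have $\hat E_V\le C\eps$, so we may choose $\eps\le\eps_0$ such that the functions of Lemma \ref{lem:sel} satisfy $\Lip u_i\le\eta$. We must show that they solve \eqref{eq:mse} near each $y_0\in\CK$. Take $\Omega=B_r(y_0)$ with $B_{4r}(y_0)\subset B$.

Let $x\in\Omega\setminus\CK$, let $d=\dist(x,\CK)$, and choose $y\in\CK$ with $|x-y|=d$. On $B_d(x)$ the function $u_i$ solves \eqref{eq:mse}, so $h=u_i-L_y$ solves the linear equation $\tr(DF(Du_i)D^2h)=0$. On $B_{d/2}(x)$ its coefficients have derivatives bounded by $C/d$. The interior gradient estimate and (K) give
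\[
|Du_i(x)-DL_y|\le Cd^{-1-n/2}\|u_i-L_y\|_{L^2(B_{2d}(y))}\le Cd^\alpha .
\]
Thus every pair $u_i,u_j$ satisfies \eqref{eq:key-hyp} with $K=\CK\cap\Omega$. Also $u_i=u_j$ on $\CK$, so $Du_i=Du_j$ almost everywhere on $\CK$. By Proposition \ref{prop:key}, for each $\varphi\in C_c^1(\Omega)$ the number
\[
\int_\Omega F(Du_i)\cdot D\varphi
\]
does not depend on $i$. The sum of these $Q$ numbers is the first variation of $V$ along the vertical field $\varphi e_1$ (cut off in $x^1$ away from $\spt\|V\|$), which is zero. So each of them is zero.

Hence each $u_i$ is a Lipschitz weak solution of \eqref{eq:mse} on all of $B$, and is smooth. The $C^\ell$ bounds on $B^n_{1/2}(0)$ follow from Lemma \ref{lem:sel} and interior estimates. \qed

\section{Proof of the Results mod $p$}\label{sec:modp}

Let $T$ be area minimising mod $p$ and without boundary mod $p$. Let $V$ be its varifold, and put $Q=p/2$. We recall three known facts.
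\begin{enumerate}
\item[(T1)] Minimisers with bounded mass subconverge to a minimiser, both mod $p$ and as varifolds \cite[Proposition 5.2]{DHMS20}. In particular tangent cones are minimisers. For $p\ge3$, the rescalings of $V$ about points of its support belong to $\CS_Q$ \cite[Section 2.4]{MW24}.
\item[(T2)] The multiplicity on $\reg V$ is at most $Q$. Where it is less than $Q$, the current orients $\reg V$ continuously, by the constancy theorem mod $p$. A point having a tangent plane of multiplicity less than $Q$ is regular \cite{Whi86}.
\item[(T3)] A point is a classical singularity if and only if some tangent cone there has an $(n-1)$-dimensional spine. Near such a point $T=\sum_ik_i\llbracket M_i\rrbracket$ mod $p$, where $1\le k_i\le Q$, $\sum_ik_i=p$, and the hypersurfaces $M_i$ induce the same orientation on their common boundary \cite[Definition 1.2 and Theorem 1.5]{DHMSS21}. There are no such points if $p=2$.
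\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ be a flat singular point. By (T1) and (T2) its tangent plane has multiplicity exactly $Q$. So $Q$ is an integer, and $Q\ge2$ by Allard's theorem \cite{All72}. After a rotation, a sequence of rescalings of $V$ about $Y$ converges to $Q|\{0\}\times\R^n|$. By the monotonicity formula their supports converge locally in Hausdorff distance, so they eventually satisfy \eqref{eq:hyp}. They are alternating by (T2) and (T3), and so they lie in $\CS_Q^\pm$. By Theorem \ref{thm:eps}, $V$ is a sum of minimal graphs near $Y$.
\end{proof}

The deduction of Theorem \ref{thm:reg} follows the plan of \cite[Section 3]{MS26}. We use the classical fact that an arrangement of great circles has a triangular face in place of Euler's formula, and we exhibit the two sides of the immersion explicitly (compare \cite{Whi79} for $p=4$).

\begin{proof}[Proof of Theorem \ref{thm:reg}]
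Let $T_j\to T$ as in (T1), where each $T_j$ has only immersed classical singularities. Constant sequences are allowed. Call a point of $\spt\|V\|$ \emph{good} if some tangent cone there has a spine of dimension at least $n-1$, and let $S$ be the set of remaining points. By Theorem \ref{thm:MW}, (T2) and (T3), $S$ is relatively closed.

\textbf{Step 1: smooth convergence near a good point $Y$.} Suppose first that a tangent cone at $Y$ is planar. Then for large $j$, in a fixed ball about $Y$, the varifold of $T_j$ is a sum of minimal graphs with uniform estimates. This is Theorem \ref{thm:eps} if the multiplicity is $Q\ge2$, and \cite[Theorem B]{MW24} or Allard's theorem otherwise.

If the cone is not planar, we use \cite[Theorem C]{MW24}. It states that, for large $j$ and in a fixed ball about $Y$, the varifold of $T_j$ consists of $p$ hypersurfaces with a common boundary, counted with multiplicity. They are graphs over domains in the hyperplanes containing the faces of the cone, with uniform $C^{1,\alpha}$ bounds. Number them cyclically around the boundary. Since the singularities of $T_j$ are immersed, $p$ is even and the $i$th and $(i+Q)$th hypersurfaces have opposite conormals. As in Lemma \ref{lem:sel}, each such pair forms one smooth minimal hypersurface.

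In both cases the sheets subconverge smoothly, and countably many such balls cover the good points. In particular, all classical singularities of $T$ are immersed.

\textbf{Step 2: $\dim_{\mathcal H}S\le n-3$.} By Almgren's stratification it suffices to exclude a tangent cone $\BC=\BC_0\times\R^{n-2}$ for which $\BC_0\subset\R^3$ has trivial spine. By Step 1, the classical singularities of $\BC$ are immersed. The link of $\BC_0$ is a finite geodesic network \cite{AA76}, and at each vertex opposite arcs therefore have equal multiplicity. So the link is a sum of great circles.

These circles have no common point, so three of them bound a triangle. A great circle through the interior of a triangle cuts a smaller triangle off it, so some face of the network is a triangle. Its sides have multiplicity less than $Q$ and are oriented by (T2). By (T3), at each vertex the arcs all point inwards or all point outwards. This is impossible around a cycle of length three.

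\textbf{Step 3: two-sidedness.} If $p$ is odd, there are no immersed classical singularities and no flat singular points. So $T$ is embedded outside $S$, and it is oriented by (T2).

Let $p=2Q$ be even. A cycle mod $p$ in a ball bounds a top-dimensional chain mod $p$. Thus there is a locally constant function $g:B_2^{n+1}(0)\setminus\spt\|V\|\to\Z_p$ which increases by $m$ across a regular piece of multiplicity $m$, in the direction of its orienting normal. Consider the sets of locally finite perimeter
\[
E_k=\big\{g\in\{k,k+1,\dots,k+Q-1\}\big\},\qquad k=1,\dots,Q .
\]
A jump of size $m\le Q$ changes membership of exactly $m$ of these sets, so $V=\sum_k|\partial E_k|$ near regular points. Around a classical singularity $g$ runs once through $\Z_p$. So $\partial E_k$ consists of two half-sheets that are $Q$ places apart, and these form a smooth sheet by Step 1.

Near a flat singular point, use the notation of Section \ref{sec:proof}. Adding a constant to $g$ only permutes the $E_k$ and their complements, so we may assume that $g=0$ below all the graphs. The jump of $g$ from bottom to top is the multiplicity mod $p$ of the projection of $T$ to the base. This equals $Q$, since the rescalings of $T$ converge to a plane of multiplicity $Q$. Over a point of $B\setminus Z$, the function $g$ thus passes from $0$ to $Q$ in $Q$ steps of size $\pm1$, so every step equals $s$. Comparison with \eqref{eq:sel} shows that $E_k$ is, up to a null set, the region above the graph of $u_k$.

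Hence outside $S$ each $\partial E_k$ is a smooth embedded boundary, and $V=\sum_k|\partial E_k|$. The disjoint union of these boundaries is the required two-sided immersion.
\end{proof}

\appendix
\section{Stationary Sums of $C^{1,\alpha}$ Graphs}\label{app}

Proposition \ref{prop:key} also gives an elementary proof of Luchese's theorem, which answered a question in \cite[Remark 1.6]{MS26}.

\begin{theorem}[\cite{Luc26b}]
Let $u_1,\dots,u_Q\in C^{1,\alpha}_{\mathrm{loc}}(B_1^n(0);\R^k)$, where $\alpha\in(0,1)$. If $\sum_i\bv(u_i)$ is stationary, then each $u_i$ is a smooth solution of the minimal surface system.
\end{theorem}

\begin{proof}
The system is $\dv F(Du)=0$, where $F$ is now the gradient of $\xi\mapsto\det(\mathrm{Id}+\xi^T\xi)^{1/2}$. Its $C^{1,\alpha}$ weak solutions are smooth, which settles the case $Q=1$. The proof of Proposition \ref{prop:key} used only that $F$ is smooth with $DF(0)=\mathrm{Id}$. It therefore applies to $\R^k$-valued $u$ and $w$, with constants depending also on $k$.

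We induct on $Q$. Let $\CK$ be the set where all the $u_i$ have the same value and the same gradient. For $x_0\notin\CK$ we argue as in \cite{Luc26b}. Split the indices into two non-empty groups such that functions in different groups have different $1$-jets at $x_0$. Near $x_0$, graphs from different groups meet only over a finite union of $C^1$ hypersurfaces. Away from these hypersurfaces each group is stationary, so $\dv F(Du_i)=0$ by induction. Since $F(Du_i)$ is continuous, the hypersurfaces can be removed one at a time, as in Lemma \ref{lem:sel}.

For $x_0\in\CK$, rotate so that the common tangent plane is horizontal. By H\"older continuity of the gradients, every pair $u_i,u_j$ satisfies \eqref{eq:key-hyp} in a small ball. So the distributions $\dv F(Du_i)$ are all equal there. Their sum vanishes by stationarity, and hence each of them vanishes.
\end{proof}

\end{document}
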